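# A SHORT PROOF THAT EDGE-BANDWIDTH IS AT LEAST BANDWIDTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Mubayi, Shastri, and West proved that the bandwidth of a graph is at most its edge-bandwidth. We give a short proof. The edges are scanned once in order, and each passes its label to an unlabeled endpoint, if it has one, preferring the endpoint farther from a fixed root. The same rule handles trees and graphs with cycles.

## 1. INTRODUCTION

The *bandwidth* $B(G)$ of a graph $G$ is the least $k\ge 0$ such that the vertices can be given distinct integer labels, with the labels of adjacent vertices differing by at most $k$. Background on this parameter can be found in [4] and [5]. The *edge-bandwidth* $B'(G)$ is the least $k\ge 0$ such that the edges can be given distinct integer labels, with the labels of edges sharing an endpoint differing by at most $k$. Equivalently, $B'(G)$ is the bandwidth of the line graph $L(G)$. Our graphs are finite and simple.

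Jiang, Mubayi, Shastri, and West [7, Theorem 7] proved that $B(G)\le B'(G)$ and showed that some caterpillars achieve equality. Their statement tacitly excludes graphs of maximum degree 1, for which $B(G)=1$ and $B'(G)=0$. We prove the inequality for all other graphs.

Edge-bandwidth has since been studied for hypercubes, butterflies, and complete $k$-ary trees [3], for grids and tori [2,9], and for triangular grids [1]. For treewidth, Harvey and Wood [6] proved the related inequality $\mathrm{tw}(L(G))\ge \mathrm{tw}(G)-1$. We know of no earlier proof of $B(G)\le B'(G)$ other than the one in [7].

That proof uses three constructions. When the minimum degree is at least 2, the vertices are labeled along a sequence of walks, each repeatedly taking the lowest unused edge (Lemma 5 there). Trees are labeled by a separate method (Lemma 6). A general graph is stripped of leaves until the first construction applies, and the labeling is then extended back to the deleted vertices.

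We keep three ideas from [7]. A vertex borrows the label of an incident edge. One endpoint of the lowest edge receives the extra label 0. If both ends of an edge have labels below that of the edge, then those two labels are close. For trees, our labeling is in fact the one in their Lemma 6.

The new ingredient is the labeling rule. We treat the edges in increasing order, as in Kruskal's algorithm [8], and use distance from a root to choose between endpoints. The order ensures that an edge either gives its label to an endpoint or has a higher label than both endpoints. The distance ensures that no vertex is missed. The walks, the separate treatment of trees, and the removal of leaves all become unnecessary, and the proof uses no earlier result.

## 2. EDGE-BANDWIDTH VS. BANDWIDTH

We state the theorem in a form that needs no exceptions. Its second sentence follows from the first by taking $k=B'(G)$, which is positive when the maximum degree $\Delta(G)$ is at least 2. For edgeless graphs, both parameters are 0.

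**THEOREM 1.** *If $k$ is a positive integer and $B'(G)\le k$, then $B(G)\le k$. In particular, $B(G)\le B'(G)$ whenever $\Delta(G)\ne 1$.*

**Proof:** Components can be labeled separately using disjoint ranges, so we may assume that $G$ is connected and has an edge. List the edges as $e_1,\dots,e_m$ in the order of an optimal edge-labeling. Thus $|i-j|\le k$ whenever $e_i$ and $e_j$ share an endpoint.

Every edge meeting $e_1$ has index at most $k+1$, and $e_{k+1}$ (if it exists) does not contain both endpoints of $e_1$. Hence $e_1$ has an endpoint $r$ whose incident edges all have index at most $k$. We build a vertex labeling $g$ by setting $g(r)=0$ and performing the following step for $i=1,\dots,m$.

> *If $e_i$ has an unlabeled endpoint, give the label $i$ to one such endpoint, choosing one farthest from $r$.*

No label is used twice. Every vertex $v\ne r$ is labeled: if $e_i$ begins a shortest path from $v$ to $r$, then $v$ is strictly the farther endpoint of $e_i$, so $v$ has a label by the end of step $i$. Moreover,

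$$|g(v)-i|\le k\qquad\text{whenever $v$ is an endpoint of $e_i$.}\tag{$*$}$$

For $v=r$ this is the choice of $r$. For $v\neq r$ it holds because $e_{g(v)}$ and $e_i$ both contain $v$.

Now consider an edge $e_i=uv$. If one endpoint has label $i$, then $(*)$ for the other endpoint gives $|g(u)-g(v)|\le k$. Otherwise, both endpoints were labeled before step $i$. By $(*)$ both labels then lie in $[i-k,\,i-1]$, and again $|g(u)-g(v)|\le k$. ∎

Given the ordered list of edges, the construction takes linear time, since it needs only one breadth-first search and one scan. The first sentence of Theorem 1 also holds for multigraphs, because discarding loops and repeated edges preserves $B$ and does not increase $B'$.

The proof makes two choices, the root and the preferred endpoint. A small example shows that neither can be made arbitrarily.

**Example A.** On the path with vertices $a,b,c,d$ in order, let $e_1=ab$, $e_2=cd$, and $e_3=bc$, with $k=2$. The root is $a$, and the vertices $a,b,c,d$ receive $0,1,3,2$. If step 2 gave its label to the nearer endpoint $c$, then $d$ would never be labeled. If $b$ were the root, then the labels would be $1,0,3,2$, with difference 3 across $bc$.

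For completeness, we recall why Theorem 1 is sharp for every $k$. The examples and the argument are from [7, Proposition 8]. A *caterpillar* is a tree whose non-leaf vertices form a path.

**PROPOSITION 2.** *Let $k\ge1$, and let $G$ be a caterpillar of diameter $d\ge\max\{k,2\}$ whose non-leaf vertices all have degree $k+1$. Then $B(G)=B'(G)=k$.*

**Proof:** Let $v_1,\dots,v_{d-1}$ be the path of non-leaf vertices. List the pendant edges at $v_1$, then $v_1v_2$, then the pendant edges at $v_2$, and so on. The $k+1$ edges at each $v_j$ appear consecutively, so $B'(G)\le k$.

The tree has $(d-1)k+2$ vertices. In any vertex labeling, the extreme labels therefore differ by at least $(d-1)k+1$, and the vertices carrying them are joined by a path of length at most $d$. Hence

$$B(G)\ \ge\ \frac{(d-1)k+1}{d}\ =\ k-\frac{k-1}{d}\ >\ k-1.$$

With Theorem 1, we obtain $k\le B(G)\le B'(G)\le k$. ∎
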